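# Unavoidable dynamical quantum phase transitions in non-Hermitian lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenches across exceptional points are known to cause dynamical quantum phase transitions for particular models and initial states. We determine when no exponentially localized initial state can escape them. Consider a non-Hermitian chain with any number of bands, a nonresonant spectrum and $m$ fermions per cell. We prove that all translation-invariant Slater states with exponentially decaying correlations undergo transitions if and only if the permutation of the bands around the Brillouin zone preserves no set of $m$ bands. The first transition then occurs within a time proportional to the spatial spread of the state. This linear bound is attained, and decay faster than every power cannot replace exponential decay. We also obtain the exact growth rate of the dynamical winding number.

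*Introduction.*— A dynamical quantum phase transition (DQPT) is a singularity in time of the rate function of the return probability [1,2]. In Hermitian lattices, a topological mismatch between the initial state and the postquench bands can enforce DQPTs [3,4], and a dynamical winding number records them [5]. Such criteria must involve the initial state, because a filled band of the postquench Hamiltonian does not evolve.

Zhou, Wang, Wang and Gong [6] studied a two-band non-Hermitian model whose Bloch vector encircles an exceptional point (EP). For the initial states they examined, they found recurring DQPTs and a growing winding number, with little memory of the initial topology. Later work related DQPTs to the invariants of chiral two-band chains at infinite temperature [7], introduced biorthogonal echoes [8], and derived sufficient conditions from differences of chiral winding numbers [9]. Half-integer jumps have also been explained, including in multiband models that split into two-level sectors [10]. These results concern chosen initial states or special band structures. Moreover, zeros of a non-Hermitian return amplitude can fill time intervals in which the rate function is mostly smooth [11], so finding a zero does not establish a transition.

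In this work we give a necessary and sufficient condition, on the postquench Hamiltonian alone, for DQPTs to occur from every exponentially localized Slater state. It holds at any band number and integer filling. It needs no symmetry and no genericity of the state. We also find how long the first DQPT can be delayed.

*Theory.*— Let $H_k$ be an $N\times N$ Bloch Hamiltonian, analytic and $2\pi$-periodic in $k$, with nondegenerate bands $E_j(k)$ for real $k$. Following the bands around the zone defines a permutation $\sigma$ by $E_j(k+2\pi)=E_{\sigma j}(k)$ [12].

Fix a filling $1\le m\le N-1$. The $m$-fermion Hamiltonian $\hat H_k$ at momentum $k$ has $D=\binom Nm$ levels $E_S=\sum_{j\in S}E_j$, labelled by sets $S$ of $m$ bands, with spectral projectors $\Pi_S$. We assume throughout that the spectrum is *nonresonant*: for $S\ne S'$,

(i) $E_S(k)\neq E_{S'}(k)$ for all real $k$;

(ii) $\mathrm{Im}(E_S-E_{S'})$ does not vanish identically.

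These are generic conditions; (i) only asks a complex function of one real variable to miss zero. Both are automatic if $\sigma$ is a single cycle and $m=1$ or $N-1$, which includes every two-band model encircling one EP. Indeed, if (ii) failed there, some nonvanishing difference $E_j(k+2\pi n)-E_j(k)$ would be real, hence of one sign, contradicting the periodicity of $E_j$.

Choose $\eta>0$ such that all $E_S$ and $\Pi_S$ are holomorphic on the strip $|\mathrm{Im}\,k|\le\eta$. Constants denoted $C$ depend only on $H$, $m$ and $\eta$.

An *analytic initial state* is a product over $k$ of $m$-fermion vectors $\Psi(k)$ that are periodic, holomorphic on the strip, and nonzero for real $k$. They need not be normalized. For small enough $\eta$, this includes any given translation-invariant Slater state with exponentially decaying correlations. We define the *spread*

$$
\ell=1+\ln\frac{\max_{|\mathrm{Im}\,k|\le\eta}\|\Psi(k)\|}{\max_{k\in\mathbb R}\|\Psi(k)\|}. \tag{1}
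$$

If the state is generated by translates of $m$ orbitals, each supported on $L$ consecutive cells, the maximum principle gives $\ell\le1+m\eta L$.

The return amplitude, rate function and winding number are

$$
\mathcal G_k(t)=\frac{\langle\Psi|e^{-i\hat H_kt}|\Psi\rangle}{\langle\Psi|\Psi\rangle},\qquad
g(t)=-\int_0^{2\pi}\!\frac{dk}{2\pi}\ln|\mathcal G_k|^2,\qquad
\nu_D(t)=\int_0^{2\pi}\!\frac{dk}{2\pi}\,\partial_k\arg\mathcal G_k. \tag{2}
$$

This $\nu_D$ equals the geometric-phase winding of Ref. [6], because the dynamical phase is periodic in $k$. A *critical time* is one at which $g$ is not real analytic. Normalizing the evolved state changes $g$ only by an analytic term.

**Theorem 1.** *(a) Suppose $\sigma S\ne S$ for every set $S$ of $m$ bands. Then there is a constant $C$ such that, for every analytic initial state and every $T\ge C\ell$, the interval $[T,CT]$ contains a critical time.*

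*(b) If $\sigma S=S$ for some such set, there is an analytic Slater state with no critical time.*

Thus DQPTs are unavoidable exactly when no collection of cycles of $\sigma$ has total length $m$. If the bands join into a single cycle, this is so at every filling.

To describe the winding number, note that $\mathcal G_k(t)$ equals, up to a positive time-independent factor,

$$
F(k,t)=\sum_Sa_S(k)e^{-iE_S(k)t},\qquad a_S(k)\propto\langle\Psi(\bar k)|\Pi_S(k)|\Psi(k)\rangle. \tag{3}
$$

Put $M_S=-\ln\max_{k\in\mathbb R}|a_S(k)|$, and fix the common constant in Eq. (3) by $\min_SM_S=0$. Since $a_S(k+2\pi)=a_{\sigma S}(k)$, we have $M_{\sigma S}=M_S$.

In a $\sigma$-invariant family $\mathcal F$ of levels, the *leader* at $k$ is the level with the largest $\mathrm{Im}\,E_S(k)$. By (ii) it is unique except at isolated momenta. A *switch point* $k_*$ is one where the leader changes, from $S_-$ on the left to $S_+$ on the right. There $\Delta(k_*)=E_{S_+}(k_*)-E_{S_-}(k_*)$ is real, and it is nonzero by (i).

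**Theorem 2.** *For an analytic initial state, let $\mathcal F=\{S:a_S\not\equiv0\}$ and $\ell_*=\ell+\max_{S\in\mathcal F}M_S$. For each $\epsilon>0$ there is a state-independent $C_\epsilon$ such that, whenever $t\ge C_\epsilon\ell_*$ and $\mathcal G_k(t)\ne0$ for all real $k$,*

$$
|\nu_D(t)-\Omega t|\le\epsilon t,\qquad \Omega=\frac1{2\pi}\sum_{k_*\in[0,2\pi)}\Delta(k_*). \tag{4}
$$

*If $\mathcal F$ has a switch point, every interval $(T,2T)$ with $T\ge C\ell_*$ contains a critical time.*

If $\sigma$ is a single cycle and $m=1$ or $N-1$, then all $M_S=0$. In that case $\ell_*=\ell$, and $\Omega$ is the same for every initial state.

The proofs are in the Supplemental Material. The mechanism is that a permutation with no fixed level forces a switch point. The phases of $F$ on its two sides drift apart at the rate $|\Delta|$. Analyticity limits the phase difference that a short momentum interval can hold, so the phase must slip. We show that the resulting singularities of $g$ cannot cancel, even if they are degenerate or simultaneous.

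*Model.*— For two bands we may remove the trace and write the energies as $\pm d(k)$. The bands are exchanged exactly when $d^2$ winds an odd number of times around zero. Switch points are the crossings of the positive real axis by $d^2$. An upward crossing contributes $|d|/\pi$ to $\Omega$, and a downward one contributes $-|d|/\pi$.

The lattice of Refs. [6,13] has

$$
H_k=(\mu+r\cos k)\sigma_x+(r\sin k+i\gamma/2)\sigma_z,\qquad
d^2=\mu^2+r^2-\frac{\gamma^2}4+2\mu r\cos k+i\gamma r\sin k. \tag{5}
$$

For $r,\gamma>0$, it encircles exactly one EP when $\big||\mu|-r\big|<\gamma/2<|\mu|+r$.

*Results.*— Throughout this parameter region, every analytic initial state has a DQPT in each interval $(T,2T)$ with $T\ge C\ell$. There is one switch point, and

$$
\Omega=\frac{\mathrm{sgn}\,\mu}{\pi}\sqrt{(|\mu|+r)^2-\gamma^2/4}. \tag{6}
$$

The three EP-encircling cases of Ref. [6] all have $|\mu|+r=0.9$ and $\gamma=1$. Equation (6) gives $1/|\Omega|\approx4.20$, consistent with the last spacings, 4.1 and 4.2, between the critical times listed there. It also gives the opposite signs found for $\mu=\pm0.6$.

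In other lattices the direction of growth is not fixed by the EP. Take

$$
H_k=\begin{pmatrix}0&1\\ d^2&0\end{pmatrix},\qquad d^2=\cos^2k+J\sin k+i\sin2k,\qquad J>0.
$$

At $k=0,\pi/2,\pi,3\pi/2$, the curve $d^2$ crosses the real axis at $1,J,1,-J$, alternately upward and downward. It winds once for every $J$, but $\Omega=(2-\sqrt J)/\pi$ changes sign at $J=4$. At that value DQPTs recur forever although $\nu_D=o(t)$.

We next show that both the time scale and the localization hypothesis in Theorem 1 are needed.

**Theorem 3.** *Let $N=2$, let the bands be exchanged, and suppose $H_k$ is non-normal at some momentum where $d^2<0$.*

*(a) There is an initial state with a $C^\infty$ Bloch projector for which $\mathcal G_k(t)\neq0$ for all real $k$ and $t$. It has no DQPT.*

*(b) For sufficiently small $\eta$ and every $T\ge1$, there is an analytic initial state with $\ell\le CT$ and no DQPT in $[0,T]$.*

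The model (5) meets these hypotheses whenever it encircles one EP and $|\mu|\ne r$. Let $t_{\max}(\ell)$ be the supremum of the first critical time over states of spread at most $\ell$. Under the hypotheses of Theorem 3, we obtain

$$
C^{-1}\ell\le t_{\max}(\ell)\le C\ell \tag{7}
$$

for large $\ell$. The state in part (a) has correlations decaying faster than every power, and it escapes altogether.

Nonresonance cannot simply be dropped either. Let $H_k$ be traceless with two exchanged bands, and consider $H_k\oplus2H_k\oplus3H_k$ at $m=3$. No three-band set is invariant. However, the levels $\pm(d+2d-3d)$ both vanish, and an analytic periodic vector in their eigenspace has $\mathcal G_k\equiv1$.

*Conclusion and discussion.*— The permutation of the postquench bands decides whether exponentially localized states can avoid DQPTs. When they cannot, the delay is at most linear in the spread of the state, and this order is optimal. The insensitivity to initial conditions observed in Ref. [6] takes the quantitative form of Eq. (4).

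The proofs of Theorems 1(a) and 2 use only the representation (3). They therefore cover biorthogonal amplitudes [8], amplitudes $\mathrm{Tr}(\rho_ke^{-i\hat H_kt})$, and finite ramps that end at $H_k$. The ingredients must be analytic and periodic in $k$, with $F\not\equiv0$, and $\ell$ is replaced by the quantity $\lambda$ defined below. We have not treated periodic driving, the full rate function in higher dimensions, or open boundaries, which can change the rate function [14].

The accumulation of zeros where leading exponentials exchange is classical [15], as is the relation between zeros and mean phase velocities [16]. In Ref. [7], where $\mathcal G_k=\cos(dt)$, it appears as critical momenta with real $d$ and period $\pi/|d|$. The new elements here are the criterion valid for all analytic states, the uniform time bound, and its sharpness. Quantum speed limits, which bound orthogonality times from below, have been connected to DQPTs in Ref. [17]. Theorem 1 gives a bound in the opposite direction.

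## Supplemental Material

Let $\Lambda$ and $v$ be the maxima of $|E_S|$ and $|E_S'|$ over all $S$ and the strip. Put

$$\lambda=1+\ln\max_S\max_{|\mathrm{Im}\,k|\le\eta}|a_S(k)|.$$

Since $\sum_S\langle\Psi|\Pi_S|\Psi\rangle=\|\Psi\|^2$ on the real axis and the projectors are bounded, $1\le\lambda\le C\ell$.

We will use the fact that a periodic holomorphic projector $\Pi$ of rank one has a periodic, holomorphic, nonzero vector in its range. The transport equation $\Psi'=[\Pi',\Pi]\Psi$ [18] gives such a vector up to a constant multiplier per period, which an exponential factor removes.

### S1. Two standard estimates

**Lemma 1.** *(a) For $\delta>0$ there is $b=b(\delta,\eta,D)$ such that every real interval of length $\delta$ contains a point with $|a_S|\ge e^{-b(M_S+\lambda)}$. Also, $|a_S|\le e^{(\lambda-M_S)/2}$ for $|\mathrm{Im}\,k|\le\eta/2$.*

*(b) Let $k_0$ be real. Let $f$ be holomorphic on $|k-k_0|\le2\rho$, with $|f|\le e^B|f(k_0)|$ and $f(k_0)\ne0$. Along a real segment in $|k-k_0|\le\rho$ whose endpoints are not zeros, $\arg f$ changes by at most $10(B+1)$. Real zeros are bypassed from above.*

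*Proof.* (a) The function $a_S$ has a period of at most $2\pi D$. Its maximum modulus on the real axis is therefore attained within $2\pi D$ of the interval $I$. Seen from such a point, $I$ has harmonic measure at least some $\omega(\delta,\eta,D)>0$ in the strip slit along $I$. The two-constants theorem [19] gives $-M_S\le\omega\ln\max_I|a_S|+\lambda$, so $b=1/\omega$ works. The second bound is the three-lines theorem.

(b) We use Backlund's argument [20]. Multiply $f$ by a phase so that $f(k_0)>0$. By Jensen's formula, $f(k)+\overline{f(\bar k)}$ has $n\le B/\ln2$ zeros in $|k-k_0|\le\rho$. Between its real zeros, $\mathrm{Re}\,f$ has one sign, so $\arg f$ changes by at most $\pi$. The real zeros of $f$ have total multiplicity at most $n$, so the detours add at most $\pi n$. The total is at most $\pi(2n+1)\le10(B+1)$. ∎

### S2. Singularities cannot cancel

**Lemma 2.** *Suppose $g$ is finite and analytic on an open time interval. Let $0<k_+-k_-<2\pi$, and suppose $F(k_\pm,t)\ne0$ on that interval, with continuous arguments $\theta_\pm(t)$. Let $\Phi(t)$ be the change of $\arg F(\cdot,t)$ from $k_-$ to $k_+$, bypassing real zeros from above. Then $\Phi-\theta_++\theta_-$ has one constant value outside a discrete set of times.*

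*Proof.* Fix $t_0$ and put $s=t-t_0$. Since $g(t_0)$ is finite, $F(\cdot,t_0)$ has finitely many real zeros modulo $2\pi$. By Weierstrass preparation they continue to roots $\kappa_j(s)$, counted with multiplicity. For small $s$, the quotient $F/\prod_j(e^{ik}-e^{i\kappa_j})$ is holomorphic and nonzero near the real $k$ axis. Using

$$\int_0^{2\pi}\frac{dk}{2\pi}\ln|e^{ik}-e^{i\kappa}|^2=|\mathrm{Im}\,\kappa|-\mathrm{Im}\,\kappa$$

and the analyticity of $\sum_j\kappa_j$, we find

$$
g(t)=-\sum_j|\mathrm{Im}\,\kappa_j(s)|+\text{analytic}. \tag{S1}
$$

Group the roots into Puiseux cycles. A cycle consists of the $q$ determinations of a convergent series $p(s)+cs^\alpha+\cdots$. Here $\alpha$ is the first noninteger exponent, $c\ne0$, and $p$ collects the lower powers. If there is no such exponent, put $\alpha=\infty$. The sum of the roots in a cycle is analytic. For real $s$ there are four cases.

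1. $\mathrm{Im}\,p\equiv0$ and $\alpha=\infty$. The root stays real and contributes zero to the sum in (S1).
2. $\mathrm{Im}\,p=us^n+\cdots$ with $u\ne0$ and $n$ even. The roots lie in one open half-plane for all small $s\ne0$. Their contribution is $\mathrm{sgn}(u)\,\mathrm{Im}\sum\kappa$, which is analytic.
3. The same holds with $n$ odd. The contribution is $(q|u|+o(1))|s|^n$.
4. $\mathrm{Im}\,p\equiv0$ and $\alpha<\infty$. The contribution is $(c_\pm+o(1))|s|^\alpha$ as $s\to0^\pm$, with $c_\pm\ge0$. Moreover $c_++c_->0$, because $c$ and $ce^{i\pi\alpha}$ cannot both be real.

Suppose a cycle of type 3 or 4 occurs, and let $\beta$ be the smallest exponent among such cycles. Their total contribution is nonnegative and $O(|s|^\beta)$, and it has exact order $|s|^\beta$ on at least one side. As $\beta$ is odd or noninteger, this total is not analytic. That contradicts (S1).

Hence only types 1 and 2 occur. Near each real zero, the number of roots with $\mathrm{Im}\,\kappa>0$ is then the same for both signs of $s$.

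Consider a root tending to a point of $(k_-,k_+)$. Its factor $k-\kappa$ contributes to $\Phi$ an amount tending to $\pi$ if $\mathrm{Im}\,\kappa>0$, and to $-\pi$ otherwise. The remaining factor of $F$ contributes continuously. So $\Phi$ has equal one-sided limits at $t_0$. Since $\Phi-\theta_++\theta_-\in2\pi\mathbb Z$, it is constant on a punctured neighborhood of $t_0$. Connectedness of the time interval completes the proof. ∎

### S3. Proof of Theorem 1

Put $K=8\Lambda+1$.

**Proposition.** *There is $\varepsilon\in(0,1)$, depending only on $H$, $m$ and $\eta$, with the following property. Let $\mathcal F$ be a $\sigma$-invariant family with a switch point. If*

$$
\lambda\le\varepsilon T,\qquad M_S\le\varepsilon T\ \ (S\in\mathcal F),\qquad M_S\ge KT\ \ (S\notin\mathcal F), \tag{S2}
$$

*then $(T,2T)$ contains a critical time.*

*Proof.* There are finitely many families, so it suffices to find $\varepsilon$ for one. Let $k_*$ be its switch point, with leaders $S_\pm$ and gap $\Delta$. Put $h=\mathrm{Im}\,E_{S_\pm}(k_*)$.

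Choose $\delta<\min(1,\eta/16)$ with $v\delta\le|\Delta|/2000$, so small that $S_\pm$ is the unique leader on $I_\pm=k_*\pm[\delta,2\delta]$. On these intervals its imaginary energy exceeds all others in $\mathcal F$ by some $\chi>0$. The numbers $\delta$, $\chi$ and $b$ do not depend on the state. By Lemma 1(a), there are $k_\pm\in I_\pm$ with $|a_{S_\pm}(k_\pm)|\ge e^{-2b\varepsilon T}$.

*Step 1: the endpoint phases.* For $T\le t\le2T$,

$$
F(k_\pm,t)=a_{S_\pm}(k_\pm)\,e^{-iE_{S_\pm}(k_\pm)t}\,(1+z_\pm),\qquad
|z_\pm|\le De^{2b\varepsilon T}\big(e^{-\chi T}+e^{-(K-4\Lambda)T}\big).
$$

Since $T\ge1/\varepsilon$, a small $\varepsilon$ ensures $|z_\pm|\le1/2$. Thus $F(k_\pm,t)\neq0$ and $|\arg(1+z_\pm)|\le\pi/6$. For $t_1,t_2\in(T,2T)$ with $t_2-t_1\ge T/2$, it follows that

$$
\Big|\big[\theta_+-\theta_-\big]_{t_1}^{t_2}\Big|\ge\frac T2\big(|\Delta|-4v\delta\big)-3. \tag{S3}
$$

*Step 2: the phase across the interval.* Consider the disc $|k-k_-|\le8\delta$, which lies within $10\delta$ of $k_*$. There each term of $F$ with $S\in\mathcal F$ has modulus at most $e^{\varepsilon T+t(h+10v\delta)}$. By Lemma 1(a), every other term has modulus at most

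$$e^{(\varepsilon-K)T/2+t\Lambda}\le e^{\varepsilon T+th}.$$

At the center, Step 1 gives $|F(k_-,t)|\ge\frac12e^{-2b\varepsilon T+t(h-2v\delta)}$. Lemma 1(b) therefore applies with $\rho=4\delta$ and

$$B=\ln(2D)+(1+2b)\varepsilon T+12v\delta t.$$

Using $t\le2T$ and $\varepsilon T\ge1$, we obtain

$$
|\Phi(t)|\le240v\delta T+C_1\varepsilon T,\qquad C_1=10\,[2+2b+\ln(2D)]. \tag{S4}
$$

*Step 3: comparison.* Suppose $g$ is analytic on $(T,2T)$. Choose $t_1,t_2$ as above and outside the discrete set of Lemma 2. The left side of (S3) then equals $|\Phi(t_2)-\Phi(t_1)|$. Combining (S3) with (S4) gives

$$|\Delta|/2\le482v\delta+(2C_1+3)\varepsilon.$$

The first term on the right is less than $|\Delta|/4$, and so is the second for small $\varepsilon$. This is a contradiction. ∎

*Proof of Theorem 1(a).* Every nonempty invariant family has a switch point. Otherwise one level $S$ would lead at all but isolated real $k$. But $S$ leads at $k+2\pi$ exactly when $\sigma S$ leads at $k$, which would give $\sigma S=S$.

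Let $T\ge\lambda/\varepsilon$ and $Q=K/\varepsilon$. Consider the $D+1$ times $T,QT,\dots,Q^DT$. Each open interval $(M_S/K,M_S/\varepsilon)$ contains at most one of them; the interval is empty if $M_S$ is $0$ or $\infty$. So one of these times, $T'$, lies in none of the $D$ intervals.

The family $\mathcal F=\{S:M_S\le\varepsilon T'\}$ is nonempty and invariant, and it satisfies (S2) at $T'$. There is thus a critical time in $(T',2T')\subset[T,2Q^DT]$. Since $\lambda\le C\ell$, the claim follows. ∎

*Proof of Theorem 1(b).* If $\sigma S=S$, then $\Pi_S$ is periodic. A periodic holomorphic vector in its range is a Slater state with $\mathcal G_k(t)=e^{-iE_S(k)t}$. Its rate function is linear in $t$. ∎

### S4. Proof of Theorem 2

Put $Y=\lambda+\max_{S\in\mathcal F}M_S\le C\ell_*$. Outside $\mathcal F$ we have $M_S=\infty$, so (S2) holds for every $T\ge Y/\varepsilon$. This proves the last assertion.

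Let $X$ be the finite set of momenta, modulo $2\pi$, where the leader is not unique. Fix a small $\delta$. Below, $C_\delta$ does not depend on the state, and $t\ge C_\delta Y$.

Around each $x\in X$, use Lemma 1(a) to choose $k_\pm\in x\pm[\delta,2\delta]$ where the leading coefficient has modulus at least $e^{-bY}$. At these points the leading term is at least twice the sum of the others in modulus. The estimate of Step 2 then bounds the phase change over $[k_-,k_+]$ by $120v\delta t+C_\delta Y$.

The remaining arcs stay at distance at least $\delta$ from $X$. If $X$ is empty, take the whole zone as one arc. On each arc a single level $S$ leads by a positive margin. Hence there is $\rho>0$, independent of the state, such that $\mathrm{Im}\,E_S\ge\mathrm{Im}\,E_{S'}$ for all $S'\in\mathcal F$ on the complex $2\rho$-neighborhood of the arc. There $f=Fe^{iE_St}$ satisfies $|f|\le De^\lambda$.

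Cut the arc into pieces of length between $\rho/2$ and $\rho$. By Lemma 1(a) and $t\ge C_\delta Y$, each piece contains a point with $|f|\ge\frac12e^{-b'Y}$, where $b'=b(\rho/2,\eta,D)$. Apply Lemma 1(b) on each piece. The phase change of $F$ along the arc is then $-t$ times the change of $\mathrm{Re}\,E_S$, with error at most $C_\delta Y$.

The energy of the leader is a periodic function of $k$. Its changes along the arcs therefore sum to minus its changes across the intervals $[k_-,k_+]$. Each of the latter is within $4v\delta$ of $\Delta(x)$, where $\Delta(x)=0$ if the leader does not switch. Altogether,

$$2\pi|\nu_D(t)-\Omega t|\le124|X|v\delta t+C_\delta Y.$$

Choosing $\delta$ small and then $C_\epsilon$ large gives Eq. (4). The constants can be taken uniform over the finitely many families $\mathcal F$. ∎

### S5. Proof of Theorem 3

Shift the stated momentum to $k=0$, and choose the branch with $\mathrm{Im}\,d(0)>0$. Then $\mathrm{Re}\,d(0)=0$ and $d(k+2\pi)=-d(k)$.

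Let $R(k)$ be an analytic, $4\pi$-periodic eigenvector for $d(k)$, of unit norm for real $k$. Take $\eta$ small enough that $R$ is holomorphic on the strip. Put $R_+=R(k)$, $R_-=R(k+2\pi)$ and $c(k)=\langle R_+|R_-\rangle$. Non-normality gives $c(0)\ne0$. After multiplying $R$ by $e^{i\varphi\cos(k/2)}$ with a suitable real $\varphi$, we have $0<c(0)<1$.

For the state $R_++wR_-$, the return amplitude is a nonzero multiple of

$$
1+\bar w\bar c+\zeta(c+\bar w),\qquad \zeta=we^{2idt}. \tag{S5}
$$

*Claim A.* There is $\delta_0\in(0,\pi)$ such that (S5) is nonzero for all real $t$ whenever $|k|\le\delta_0$ and $w=\xi e^{-2ids}$, with $s$ real and $\xi\in[1/2,2]$.

Suppose instead that there are zeros along a sequence $k\to0$. Both $w$ and $\zeta$ have the form $y=\xi e^{-2idx}$ with $x$ real, so that

$$\arg y=-\frac{\mathrm{Re}\,d}{\mathrm{Im}\,d}\,\ln\frac{|y|}{\xi}.$$

Since $\mathrm{Re}\,d/\mathrm{Im}\,d\to0$, their limit points on the Riemann sphere lie in $[0,\infty]$. A zero of (S5) requires $\zeta=-(1+\bar w\bar c)/(c+\bar w)$. This Möbius relation is nondegenerate because $|c|<1$. In the limit it maps $[0,\infty]$ onto $[-1/c(0),-c(0)]$, which is a contradiction. Shrinking $\delta_0$, we may also assume $\mathrm{Im}\,d>0$ on $[-\delta_0,\delta_0]$.

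*Claim B.* If $\big|\ln|w|\big|\ge2\Lambda T+\ln3$, then (S5) is nonzero for $0\le t\le T$.

For small $w$ we have $|w|,|\zeta|\le1/3$. Then $|1+\bar w\bar c|\ge2/3$, while $|\zeta(c+\bar w)|\le4/9$. The case of large $w$ follows by exchanging $R_+$ and $R_-$.

*Part (a).* Use the state $R_+$ on $[-\pi,-\delta_0]$ and $R_-$ on $[\delta_0,\pi]$. In between, take

$$w=\exp\!\big[-2id(k)\tan(\pi k/2\delta_0)\big].$$

Then $w$ vanishes to infinite order at $-\delta_0$, and $1/w$ does so at $\delta_0$. Since $R_-(\pi)=R_+(-\pi)$, the projector is smooth and periodic. The amplitude is nonzero in the middle interval by Claim A, and it is a single exponential elsewhere. It is entire in $t$ and continuous in $k$, so $g$ is analytic at every real time.

*Part (b).* Choose $u\in(0,1/4)$ such that, on $[-\pi,\pi]$, $|\sin(k/2)|\le2u$ implies $|k|\le\delta_0$. With constants $K_1,K_2>0$ to be fixed, set

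$$
A(k)=\Big(1+e^{-K_2T[\sin(k/2)+u]}\Big)e^{iK_1Td(k)\sin k},\qquad
\Psi(k)=A(k)R(k)+A(k+2\pi)R(k+2\pi).
$$

This vector is holomorphic, $2\pi$-periodic and nonzero for real $k$. With $x=\sin(k/2)$ and $|k|\le\pi$, it has

$$
w=\xi\,e^{-2idK_1T\sin k},\qquad \xi=\frac{1+e^{K_2T(x-u)}}{1+e^{-K_2T(x+u)}},\qquad
\ln|w|=\ln\xi+2K_1T\sin k\;\mathrm{Im}\,d.
$$

There are three regions.

1. If $|x|\le u$, then $\xi\in[1/2,2]$ and Claim A applies.
2. If $u\le|x|\le2u$, both terms of $\ln|w|$ have the sign of $k$, and $|\sin k\;\mathrm{Im}\,d|$ has a positive lower bound. Choose $K_1$ so that Claim B applies for all $T\ge1$.
3. If $|x|\ge2u$, then $\big|\ln|w|\big|\ge K_2uT-\ln2-2K_1\Lambda T$. Choose $K_2$ so that Claim B applies for all $T\ge1$.

So there is no zero, and hence no DQPT, in $[0,T]$. Finally, $\|\Psi\|\le e^{CT}$ on the strip and $\|\Psi(0)\|\ge\|R_+(0)+R_-(0)\|>1$. Therefore $\ell\le CT$ after enlarging $C$. ∎

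## References

[1] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[2] M. Heyl, Rep. Prog. Phys. **81**, 054001 (2018).

[3] S. Vajna and B. Dóra, Phys. Rev. B **91**, 155127 (2015).

[4] Z. Huang and A. V. Balatsky, Phys. Rev. Lett. **117**, 086802 (2016).

[5] J. C. Budich and M. Heyl, Phys. Rev. B **93**, 085416 (2016).

[6] L. Zhou, Q.-h. Wang, H. Wang, and J. Gong, Phys. Rev. A **98**, 022129 (2018); arXiv:1711.10741.

[7] L. Zhou and Q. Du, New J. Phys. **23**, 063041 (2021).

[8] Y. Jing, J.-J. Dong, Y.-Y. Zhang, and Z.-X. Hu, Phys. Rev. Lett. **132**, 220402 (2024).

[9] Y. Fu and G. Xianlong, arXiv:2507.15384.

[10] Z. Zhang, L. Chen, W. Jiang, and H. Shen, arXiv:2610.05262.

[11] W.-H. Nie, C. Li, and L.-C. Wang, arXiv:2610.36521.

[12] H. Hu and E. Zhao, Phys. Rev. Lett. **126**, 010401 (2021).

[13] T. E. Lee, Phys. Rev. Lett. **116**, 133903 (2016).

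[14] N. Sedlmayr and J. Sirker, arXiv:2611.19328; see also Z. Yang, W.-W. Yang, H. Schomerus, and J. Hu, arXiv:2610.39994.

[15] S. Beraha, J. Kahane, and N. J. Weiss, Proc. Natl. Acad. Sci. USA **72**, 4209 (1975).

[16] B. Jessen and H. Tornehave, Acta Math. **77**, 137 (1945).

[17] M. Heyl, arXiv:1608.06659; B. Zhou, Y. Zeng, and S. Chen, arXiv:2107.02709.

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. II.

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Ch. 4.

[20] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Sec. 9.4.
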